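# Stationary distributions of generalized Fleming–Viot processes with ordinary mutation and selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stationary distribution of the Beta$(1-\alpha,1+\alpha)$-Fleming–Viot process with ordinary parent-independent mutation and arbitrary haploid selection. It is the law of the normalized limit of an explicit branching process with immigration and deaths, biased by the power $-\alpha$ of the total mass. We then ask whether selection changes the equilibrium only by a density, as it does in Wright's formula. The answer is yes for every reproduction measure of index $\alpha>1/3$, also under diploid selection. In the beta case this threshold is sharp. For $\alpha\le1/3$, different fitness functions have mutually singular equilibria, and the fitness function can be recovered from a single population.

## 1. Introduction

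Two formulae describe the equilibrium of the classical Fleming–Viot diffusion with parent-independent mutation. Without selection it is the law of a Dirichlet random measure. With selection it is the same law multiplied by an exponential of the mean fitness, which is Wright's formula [17, 8]. This paper asks what becomes of these facts when single individuals can leave a macroscopic number of offspring.

Let $E$ be a compact metric space and $\mathcal M_1(E)$ the set of its Borel probability measures. Put $\mu_{u,r}=(1-u)\mu+u\delta_r$ and $\partial_r\Phi(\mu)=\frac{d}{du}\Phi(\mu_{u,r})|_{u=0}$. We consider the generator

$$
\mathcal A_d\Phi(\mu)=\int_{(0,1]}\frac{\Lambda(du)}{u^2}\int_E\mu(dr)\,[\Phi(\mu_{u,r})-\Phi(\mu)]+\theta\int_E\nu(dr)\,\partial_r\Phi(\mu)-\int_E\mu(dr)\,d(r,\mu)\,\partial_r\Phi(\mu). \tag{1.1}
$$

Here $\Lambda$ is a finite measure, $\theta>0$ and $\nu\in\mathcal M_1(E)$. The fitness of type $r$ is $-d(r,\mu)$, where $d(r,\mu)=\int d(r,r')\mu(dr')$ for a nonnegative $d\in C(E^2)$. Selection is *haploid* if $d(r,r')=d(r)$. Adding a constant to $d$ does not change (1.1). We assume that $\Lambda$ has an *index* $\alpha\in(0,1)$, meaning that

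$$
\Lambda((0,u])=u^{1-\alpha+o(1)},\qquad u\downarrow0. \tag{1.2}
$$

The main example is the beta law $\Lambda=B_{1-\alpha,1+\alpha}$, often written Beta$(2-a,a)$ with $a=1+\alpha$. The stationary distribution is unique, and we denote it by $P_d$.

For this beta law and $d=0$, Handa [10] identified the equilibrium after replacing the second term of (1.1) by a jump mechanism in which many individuals mutate at once. His answer is a biased normalized stable random measure, mixed over a Dirichlet random measure. For the ordinary mutation in (1.1), the known descriptions include recursions for sampling probabilities [15] and, for two types, integral equations and some solvable cases [9, 4]. The neutral sampling formula is not of Gibbs type [1]. We address two problems.

**(I)** Identify $P_d$ in the beta case, with ordinary mutation and with selection.

**(II)** Decide when $P_d$ has a density with respect to $P_0$.

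Our answer to (I), for haploid selection and every $\alpha\in(0,1)$, is

$$
P_d(\cdot)=c\,E\big[\eta(E)^{-\alpha};\ \eta\ne0,\ \eta(E)^{-1}\eta\in\cdot\,\big],\qquad c:=\alpha\theta\,\Gamma(2+\alpha). \tag{1.3}
$$

The random measure $\eta$ is the growth limit of a branching process with explicit rates (Theorem 3.3). The bias is the same as in [10].

The answer to (II) is a phase transition.

- If $\alpha>1/3$, then for every $\Lambda$ satisfying (1.2), all the laws $P_d$ are mutually absolutely continuous (Theorem 4.1).
- If $\alpha\le1/3$, $\Lambda=B_{1-\alpha,1+\alpha}$ and $\nu$ is diffuse, then $P_d\perp P_{d'}$ for haploid $d,d'$ unless $d-d'$ is $\nu$-a.e. constant (Theorem 5.1).

In the usual parametrization, a Wright-type density therefore exists exactly when $a>4/3$. In that range, as for the diffusion (see [12]), no test based on one equilibrium population detects selection consistently. For $a\le4/3$ one population reveals the whole fitness function. This threshold differs from the thresholds $\sqrt2$ and $(1+\sqrt5)/2$ found by Kersting [13] for neutral fluctuations.

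A heuristic explains the value $1/3$. About $q^{1-\alpha}$ alleles have frequency of order $1/q$, and their age is of order $q^{-\alpha}$. Selection tilts the law of their types by an amount proportional to this age. Together they carry information of order $q^{1-3\alpha}$. The difficulty is to show that the larger alleles reveal nothing more. Since (1.1) has no Gaussian part, the Girsanov transformation used for the diffusion is unavailable.

Several ingredients come from earlier work. The offspring law and the factorization of the beta merger rates are well known [2, 11, 13]. Berestycki, Döring, Mytnik and Zambotti [3] obtained the neutral beta process by a time change from a continuous-state process with size-dependent immigration. Our branching process is a discrete relative of theirs, and it plays the role that the Yule process with immigration plays for the Ewens formula [16]. Proposition 3.2 can be read as an explicit time reversal of a typed ancestral process of the kind studied in [6].

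Section 2 collects estimates on moment measures. Section 3 proves (1.3). Absolute continuity is proved in Section 4, which is independent of Section 3, and singularity in Section 5.

## 2. Moment measures

Throughout, $\sigma:=1-\alpha$, $\langle\mu,f\rangle=\int f\,d\mu$ and $P[\Phi]=\int\Phi\,dP$. The constant $C$ may change from line to line.

For $f$ on $E^n$ put $\Phi_f(\mu)=\langle\mu^{\otimes n},f\rangle$. Let $\lambda_{n,k}=\int u^{k-2}(1-u)^{n-k}\Lambda(du)$ and fix $D>\sup d$. Then

$$
\mathcal A_d\Phi_f=\sum_{|I|\ge2}\lambda_{n,|I|}(\Phi_{\Theta_If}-\Phi_f)+\theta\sum_{i=1}^n(\Phi_{\Xi_if}-\Phi_f)+D\sum_{i=1}^n(\Phi_{S_if}-\Phi_f). \tag{2.1}
$$

The operator $\Theta_I$ identifies the variables indexed by $I\subset\{1,\dots,n\}$, and $\Xi_i$ integrates $r_i$ against $\nu$. The function $S_if$ has $n+2$ variables:

$$
S_if=f+D^{-1}d(r_i,r_{n+1})\big[f(r_1,\dots,r_{i-1},r_{n+2},r_{i+1},\dots,r_n)-f\big].
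$$

All three operators preserve the bounds $0\le f\le1$.

Let $f_t$ jump by these operators at the rates in (2.1), and let $N_t$ be its number of variables. This is the usual dual, a form of the ancestral selection graph [14, 5]. The chain $N$ moves from $n$ to $n-1$ at rate $\theta n$ by mutation and to $n+2$ at rate $Dn$. It moves to $j\in\{1,\dots,n-1\}$ by a merger at rate

$$
\lambda(n,j):=\binom{n}{n-j+1}\lambda_{n,n-j+1}.
$$

Write $\lambda_n=\sum_j\lambda(n,j)$. All moments of $N_t$ are locally bounded in $t$, and $|\mathcal A_d\Phi_f|\le Cn^2\|f\|_\infty$. Hence

$$
\Phi_t:=E\,\Phi_{f_t}\quad\text{satisfies}\quad\partial_t\Phi_t=\mathcal A_d\Phi_t. \tag{2.2}
$$

By the positive maximum principle and duality, the martingale problem for $\mathcal A_d$ is well posed. Stationary distributions exist by compactness, and they are characterized by

$$
P[\mathcal A_d\Phi_f]=0\qquad\text{for all }n\text{ and }f\in C(E^n) \tag{2.3}
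$$

(see Chapter 4 of [7], in particular Theorem 9.17). For each $n$, (2.3) is an identity between finite measures, so it extends to bounded Borel $f$. The moment measures of $P$ are $M_n=P[\mu^{\otimes n}]$.

For a partition $\pi$ of $\{1,\dots,n\}$, let $\nu^\pi$ be the law on $E^n$ that gives each block one type, independently with law $\nu$. Put $\nu^{(n)}=\sum_\pi\nu^\pi$.

**Lemma 2.1.** *Let $0<\alpha_0<\alpha$.*

(i) *For $p\ge1$ and $0<t\le1$, $EN_t^p\le C_p\,t^{-p/\alpha_0}$, uniformly in $N_0$.*

(ii) *The stationary distribution $P_d$ is unique, and $C_n^{-1}\nu^{(n)}\le M_n\le C_n\nu^{(n)}$ for every $n$.*

(iii) *We have $P_d\big[\mu(\{r:\mu\{r\}\le1/n\})\big]\le Cn^{-\alpha_0}$. In particular $\mu$ is purely atomic, and $P_d\big[\sum_r\mu\{r\}^p\big]<\infty$ for $p>1-\alpha_0$.*

*Proof.* Since $\lambda_n\ge\binom n2\lambda_{n,2}\ge C^{-1}n^2\Lambda((0,1/n])$, (1.2) gives $\lambda_n\ge n^{1+\alpha_0}$ for large $n$.

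(i) The generator of $N$ applied to $n^p$ is at most $-n^{p-1}\lambda_n+Cn^p\le-\frac12n^{p+\alpha_0}+C$. By Jensen's inequality, $y=EN_t^p$ satisfies $y'\le-\frac12y^{1+\alpha_0/p}+C$, which implies (i).

(ii) The probability that a jump from $n$ is upward tends to $0$, and $0$ is accessible from every state. So $N$ is absorbed at $0$ after a number $K$ of jumps that has all moments. By (2.2) and (2.3), $P[\Phi_t]$ is constant in $t$. Thus $M_n[f]=Ef_\infty$, which proves uniqueness.

Interpret $S_i$ as a random choice between $r_i$ and $r_{n+2}$. Given the jumps, $f_\infty$ is then the mean of $f$ at a vector whose coordinates are taken from at most $K$ independent $\nu$-distributed types. For $f\ge0$ this gives $M_n[f]\le E[K^n]\,\nu^{(n)}[f]$. For the lower bound, note that with positive probability the dual forms any given $\pi$ by binary mergers and then makes only mutation jumps.

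(iii) Apply (2.3) to the number of distinct values among $r_1,\dots,r_n$. Let $\kappa_n$ be its mean under $M_n$. The increments

$$
m_n:=\kappa_n-\kappa_{n-1}=P_d\Big[\int\mu(dr)(1-\mu\{r\})^{n-1}\Big]
$$

are nonnegative. The three sums in (2.1) contribute at most $-\lambda_nm_n$, $\theta n$ and $Dnm_n$. Hence $m_n\le\theta n/(\lambda_n-Dn)\le Cn^{-\alpha_0}$ for large $n$. This proves the first bound. The last assertion follows by summing over dyadic ranges of $\mu\{r\}$. ∎

## 3. The beta case

In this section $\Lambda=B_{1-\alpha,1+\alpha}$ and $d$ is haploid. With $(x)_k=\Gamma(x+k)/\Gamma(x)$, set

$$
a_i=\frac{(1+\alpha)(1-\alpha)_{i-1}}{(i+1)!},\qquad b_n=\frac{\Gamma(n+\alpha)}{\Gamma(2+\alpha)\Gamma(n)},\qquad \beta_n=\frac{\alpha\theta n}{b_n}=c\,\frac{\Gamma(n+1)}{\Gamma(n+\alpha)}
$$

for $i,n\ge1$. The binomial series gives

$$
\alpha\sum_{i\ge1}a_ix^{i+1}=(1-x)^{1+\alpha}-1+(1+\alpha)x. \tag{3.1}
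$$

So $(a_i)$ is a probability law with mean $1/\alpha$, and $a_i=O(i^{-2-\alpha})$. Evaluating the beta integrals (compare (3.2) and (3.23) of [10]) gives

$$
\lambda(n,j)=n\,b_j\,a_{n-j},\qquad\lambda_n=(n-1)b_n. \tag{3.2}
$$

We define a Markov process $Z$ of finite populations with types in $E$. A population is an integer-valued measure $z$, and $|z|$ is its size. The process starts from one individual whose type has law $\nu$. In a state with $|z|=n\ge1$:

- each individual produces $i$ additional individuals of its own type at rate $\alpha a_i$;
- an immigrant whose type has law $\nu$ arrives at rate $\beta_n$;
- each individual of type $r$ dies at rate $\alpha d(r)/b_n$.

The empty population is absorbing. Let $\mathcal L$ be the generator.

**Lemma 3.1.** (i) *We have $E|Z_s|\le Ce^s$, and $\eta:=\lim_{s\to\infty}e^{-s}Z_s$ exists almost surely in the weak topology.*

(ii) *Let $\varphi(z)=|z|^{-2}+|z|^{-2-\alpha/2}$. There is $n_0\ge1$ such that $\mathcal L\varphi\le-2\varphi$ on $\{|z|>n_0\}$.*

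*Proof.* Branching gives mean growth rate $1$, while immigration and deaths have total rate $O(n^\sigma)$. In particular $Z$ does not explode. The mean $m(s)=E|Z_s|$ satisfies $m'\le m+Cm^\sigma$, so $m(s)\le Ce^s$.

For $f\in C(E)$, the process $e^{-s}\langle Z_s,f\rangle$ is a martingale plus a term whose expected total variation is at most $C\int_0^\infty e^{-s}e^{\sigma s}ds$. The martingale is therefore bounded in $L^1$ and converges. Separability of $C(E)$ gives (i).

Since $\sum_ia_i\min(i^2,ni)=O(n^{1-\alpha})$, Taylor's formula gives

$$
\mathcal L|z|^{-p}=-p|z|^{-p}\big(1+O(|z|^{-\alpha})\big)
$$

for each $p>0$. Thus $\mathcal L\varphi+2\varphi=-\frac\alpha2|z|^{-2-\alpha/2}+O(|z|^{-2-\alpha})$, which proves (ii). ∎

We also write $M_n$ for the law of the population $\delta_{r_1}+\dots+\delta_{r_n}$ under $M_n$. The next result gives every sampling distribution of $P_d$.

**Proposition 3.2.** *On $\{|z|=n\}$, $n\ge1$,*

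$$
M_n(dz)=\beta_n\int_0^\infty e^{\alpha s}\,P(Z_s\in dz)\,ds. \tag{3.3}
$$

*Proof.* Let $M_0$ be the unit mass at the empty population. For a bounded function $F$ of populations of size $n$, (2.3) and exchangeability give

$$
\begin{aligned}
(\lambda_n+\theta n)M_n[F]+M_n[\langle z,d\rangle F]
={}&\sum_{j=1}^{n-1}\frac{\lambda(n,j)}{j}\,M_j\Big[\int z(dr)\,F(z+(n-j)\delta_r)\Big]\\
&+\theta n\,M_{n-1}\Big[\int\nu(dr)\,F(z+\delta_r)\Big]\\
&+\frac{n}{n+1}\,M_{n+1}\Big[\int z(dr)\,d(r)F(z-\delta_r)\Big].
\end{aligned}
$$

Put $U=\sum_{n\ge1}\beta_n^{-1}M_n$. Let $R(z)$ be the total jump rate of $Z$, let $J$ be its jump kernel between nonempty states, and let $\iota$ be the law of $Z_0$. Dividing the last display by $\theta n$ and using (3.2), we obtain

$$
(R-\alpha)U=\iota+UJ. \tag{3.4}
$$

Note that $R-\alpha>0$. Decomposing by the number of jumps shows that $G:=\int_0^\infty e^{\alpha s}P(Z_s\in\cdot)\,ds$ is the minimal nonnegative solution of (3.4) on nonempty states. So $G\le U$, and we must prove equality.

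On $\{|z|\le n_0\}$ the rates are bounded. Every partition of at most $n_0$ individuals can be built by immigrations and single births. With Lemma 2.1(ii), this gives $G\ge\varepsilon U$ on that set for some $\varepsilon\in(0,1)$.

Let $H$ be any measure with $0\le H\le U$ and $(R-\alpha)H=HJ$. Then $U-H$ solves (3.4), so $H\le U-G$. Hence $H':=(H-(1-\varepsilon)U)^+$ is carried by $\{|z|>n_0\}$. It satisfies $(R-\alpha)H'\le H'J$.

Integrate $\varphi$ against this inequality. The left side is finite because $\sum_n\beta_n^{-1}n^{-1}<\infty$. We get $H'[(\mathcal L+\alpha)\varphi]\ge0$, and Lemma 3.1(ii) forces $H'=0$. Thus $H\le(1-\varepsilon)U$.

The same argument applies to $H/(1-\varepsilon)$, and iteration gives $H=0$. Taking $H=U-G$ completes the proof. ∎

**Theorem 3.3.** *Let $\Lambda=B_{1-\alpha,1+\alpha}$ with $0<\alpha<1$, let $d$ be haploid, and put $W=\eta(E)$. Then*

$$
P_d(\cdot)=c\,E\big[W^{-\alpha};\ W>0,\ W^{-1}\eta\in\cdot\,\big].
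$$

*Proof.* Take continuous functions $F:\mathcal M_1(E)\to[0,1]$ and $h:[0,\infty)\to[0,1]$, with $h\not\equiv0$ supported in $[1,2]$. By (3.3), for $L>n_0$,

$$
L^{-\alpha}\sum_n\frac{h(n/L)}{\beta_n}M_n[F(z/n)]=L^{-\alpha}E\int_0^\infty e^{\alpha s}\,h\Big(\frac{|Z_s|}{L}\Big)F\Big(\frac{Z_s}{|Z_s|}\Big)ds. \tag{3.5}
$$

Since $\beta_n\sim cn^\sigma$, the law of large numbers shows that the left side tends to $c^{-1}P_d[F]\int h(y)y^{\alpha-1}dy$ as $L\to\infty$.

On the right, put $s=\log L+v$ and fix $v_0$. By dominated convergence, the part with $v\le v_0$ tends to

$$
E\Big[F(\eta/W)\int_{-\infty}^{v_0}e^{\alpha v}h(We^v)\,dv;\ W>0\Big].
$$

As $v_0\to\infty$, this increases to $E[W^{-\alpha}F(\eta/W);W>0]\int h(y)y^{\alpha-1}dy$.

It remains to bound the part with $v>v_0$ uniformly in $L$. Let $s_1,s_2,\dots$ be the times at which $|Z|$ jumps from $[1,n_0]$ to $(n_0,\infty)$. Then

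$$
E\sum_ke^{\alpha s_k}\le G[R;\ |z|\le n_0]<\infty .
$$

By Lemma 3.1(ii), a population started above $n_0$ stays above $n_0$ up to time $s$ and then has size at most $2L$ with probability at most $CL^2e^{-2s}$. Decompose according to the last $s_k$ before $s$. The part with $v>v_0$ is then at most

$$
C\,E\sum_ke^{\alpha s_k}\int_{v_0-s_k}^\infty e^{\alpha v}\min(1,e^{-2v})\,dv .
$$

This does not depend on $L$, and it tends to $0$ as $v_0\to\infty$ by dominated convergence. ∎

*Remark.* Put formally $\alpha=1$ and $d=0$. Then $Z$ is a Yule process with immigration at the constant rate $2\theta$, and (1.3) reduces to the Dirichlet law with parameter $2\theta\nu$. For $\alpha<1$ the families of $Z$ interact, but only through the dependence of immigration and death rates on the total size.

## 4. Absolute continuity

We return to a general $\Lambda$ satisfying (1.2) and to general $d\in C(E^2)$.

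**Theorem 4.1.** *If $\alpha>1/3$, then $P_d$ and $P_{d'}$ are mutually absolutely continuous for all nonnegative $d,d'\in C(E^2)$.*

By symmetry it suffices to prove $P'\ll P_d$, where $P':=P_{d'}$. Take $D$ larger than both $\sup d$ and $\sup d'$. Put

$$
\mathcal V\Phi:=\mathcal A_{d'}\Phi-\mathcal A_d\Phi=\int\mu(dr)\,s(r,\mu)\,\partial_r\Phi,\qquad s=d-d',\quad|s|\le D,
$$

and

$$
\Delta_r(u):=\frac{\Phi(\mu_{u,r})-\Phi(\mu)}{u},\qquad \mathcal Q\Phi(\mu):=\int\mu(dr)\int\Lambda(du)\,\Delta_r(u)^2 .
$$

Then $\mathcal A_{d'}(\Phi^2)=2\Phi\mathcal A_{d'}\Phi+\mathcal Q\Phi$. Fix $\alpha_0\in(1/3,\alpha)$ and put $\sigma_0=1-\alpha_0$, so that $\sigma<\sigma_0<2\alpha_0$.

We shall show that switching from $d'$ to $d$ for a short time hardly changes $P'$ in total variation. For a monomial of degree $k$ with $0\le f\le1$, the Cauchy–Schwarz inequality gives $|\mathcal V\Phi|\le D\sqrt k$. This suffices only for $\alpha>1/2$. The key step is a better bound, in which the derivative along each large allele is recovered from the jumps of that allele.

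**Lemma 4.2.** *For every $k\ge1$ and every Borel $g:E^k\to[0,1]$, the function $\Phi=\Phi_g$ satisfies*

$$
P'[|\mathcal V\Phi|]\le Ck^{\sigma_0/4}\,P'[\mathcal Q\Phi]^{1/2}+Ck^{\sigma_0/2}. \tag{4.1}
$$

*Proof.* We may assume that $k$ is large. Fix $\mu$ and let $T=\{r:\mu\{r\}\le1/k\}$.

*Small alleles.* With $h=s1_T-\langle\mu,s1_T\rangle$,

$$
\Big|\int_T\mu(dr)\,s(r,\mu)\,\partial_r\Phi\Big|=\Big|\Big\langle\mu^{\otimes k},\,g\sum_{l=1}^kh(r_l)\Big\rangle\Big|\le D\sqrt{k\,\mu(T)} .
$$

By Lemma 2.1(iii), the $P'$-mean of the right side is at most $Ck^{\sigma_0/2}$.

*Large alleles.* Let $r$ be an atom of mass $x>1/k$, and put $\rho=\sqrt{x/k}\in[k^{-1},k^{-1/2}]$. The measure $\mu_{u,r}$ has density $1+uh_r$ with respect to $\mu$, where $h_r=x^{-1}1_{\{r\}}-1$ is centered and has variance at most $1/x$. Hence

$$
\Phi(\mu_{u,r})=\sum_{l=0}^ku^l\langle\mu^{\otimes k},g\,e_l\rangle,
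$$

where $e_l$ is the $l$th elementary symmetric function of $h_r(r_1),\dots,h_r(r_k)$. By orthogonality,

$$
\langle\mu^{\otimes k},e_l^2\rangle\le\binom kl x^{-l}\le\frac{\rho^{-2l}}{l!}.
$$

It follows that, for every $m$,

$$
\sup_{0\le u\le\rho}|\Delta_r^{(m)}(u)|\le C_m\rho^{-m-1}. \tag{4.2}
$$

Choose $m$ with $\sigma/4+1/m\le\sigma_0/4$. Put $\varepsilon=m^{-2}$ and

$$
I_j=\big(\rho k^{-2j\varepsilon},\ \rho k^{-(2j-1)\varepsilon}\big],\qquad j=1,\dots,m .
$$

All endpoints $u$ lie in $[k^{-3},k^{-1/2}]$, where (1.2) gives $\Lambda((0,u])=u^\sigma k^{o(1)}$ uniformly. For large $k$ the mass below $I_j$ is therefore negligible compared with the mass of $I_j$, and

$$
\Lambda(I_j)\ge\rho^\sigma k^{-2m\varepsilon}=\rho^\sigma k^{-2/m}.
$$

So there are points $u_j\in I_j$ with

$$
\Delta_r(u_j)^2\le k^{2/m}\rho^{-\sigma}\int\Delta_r^2\,d\Lambda .
$$

Interpolate $\Delta_r$ at $u_1,\dots,u_m$ and evaluate at $0$. For large $k$ we have $u_j\ge2u_{j+1}$, so each Lagrange weight $\prod_{l\ne j}u_l/(u_l-u_j)$ has modulus at most $2^m$. Also $\prod_ju_j\le\rho^mk^{-m^2\varepsilon}=\rho^m/k$. By (4.2), the interpolation error is at most $C/(\rho k)\le C$. Since $\Delta_r(0)=\partial_r\Phi$, we obtain

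$$
|\partial_r\Phi|\le Ck^{1/m}(k/x)^{\sigma/4}\Big(\int\Delta_r^2\,d\Lambda\Big)^{1/2}+C .
$$

Multiply by $x$, sum over the large atoms and apply the Cauchy–Schwarz inequality:

$$
\int_{E\setminus T}\mu(dr)\,|\partial_r\Phi|\le Ck^{\sigma_0/4}\Big(\sum_r\mu\{r\}^{1-\sigma/2}\Big)^{1/2}(\mathcal Q\Phi)^{1/2}+C .
$$

Since $\sigma/2<\alpha_0$, the sum is $P'$-integrable by Lemma 2.1(iii). One more application of the Cauchy–Schwarz inequality gives (4.1). ∎

**Proposition 4.3.** *There are $C,\delta>0$ with the following property. For every $n$ and every Borel $f_0:E^n\to[0,1]$, the function $\Phi_t$ of (2.2), formed with the dual for $d$, satisfies*

$$
|P'[\Phi_t]-P'[\Phi_0]|\le Ct^{\delta/2},\qquad0<t\le1 .
$$

*Proof.* Put $b(t)=P'[|\mathcal V\Phi_t|]$ and $e(t)=P'[\mathcal Q\Phi_t]$. For fixed $n$, both are bounded on $[0,1]$. The moment bounds on $N_t$ allow us to apply (2.3) for $P'$ to both $\Phi_t$ and $\Phi_t^2$. With (2.2) this gives

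$$
\frac d{dt}P'[\Phi_t]=-P'[\mathcal V\Phi_t],\qquad\frac d{dt}P'[\Phi_t^2]=-e(t)-2P'[\Phi_t\mathcal V\Phi_t]. \tag{4.3}
$$

Since $0\le\Phi_t\le1$, the second identity implies

$$
\int_0^1e(t)\,dt\le1+2\int_0^1b(t)\,dt. \tag{4.4}
$$

Because $\sigma_0<2\alpha_0$, we can choose $\gamma$ with $1/\alpha_0<\gamma<2/\sigma_0$. Put $\delta=1-\gamma\sigma_0/2>0$ and $k=\lceil t^{-\gamma}\rceil$. Split

$$
\Phi_t=E[\Phi_{f_t};N_t\le k]+E[\Phi_{f_t};N_t>k]. \tag{4.5}
$$

After adding dummy variables, the first term is $\Phi_g$ for some $g:E^k\to[0,1]$.

For the second term, both $|\mathcal V\,\cdot|$ and $(\mathcal Q\,\cdot)^{1/2}$ are at most $CE[N_t;N_t>k]$. By Lemma 2.1(i), this is at most $C_pk^{1-p}t^{-p/\alpha_0}$, which is bounded if $p$ is large.

Now $\mathcal Q^{1/2}$ obeys the triangle inequality, so Lemma 4.2 yields

$$
b(t)\le Ct^{(\delta-1)/2}e(t)^{1/2}+Ct^{\delta-1}, \tag{4.6}
$$

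with $C$ independent of $n$ and $f_0$. Inserting (4.6) in (4.4) gives $\int_0^1e\le C+C(\int_0^1e)^{1/2}$, so $\int_0^1e\le C$. Then (4.6) gives $\int_0^tb\le Ct^{\delta/2}$, and the first identity in (4.3) finishes the proof. ∎

*Proof of Theorem 4.1.* Let $A$ be a Borel set with $P_d(A)=0$. Draw $\mu$ from $(P_d+P')/2$ and then an i.i.d. sequence $r_1,r_2,\dots$ from $\mu$. Let $f^{(n)}$ be the conditional probability of $\{\mu\in A\}$ given $r_1,\dots,r_n$. The sequence determines $\mu$, so martingale convergence gives $\Phi_{f^{(n)}}\to1_A$ in $L^1(P_d+P')$.

Fix $t\in(0,1]$ and $k\ge1$. Start the dual from $f^{(n)}$ and write the first term of (4.5) as $\Phi_{g_n}$. By stationarity,

$$
P_d[\Phi_{g_n}]\le P_d[\Phi_{f^{(n)}}]\to0 .
$$

The $k$th moment measures of $P_d$ and $P'$ are comparable by Lemma 2.1(ii). Hence $P'[\Phi_{g_n}]\to0$ as well. Proposition 4.3 and Lemma 2.1(i) now give

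$$
P'(A)\le Ct^{\delta/2}+Ck^{-1}t^{-1/\alpha_0}.
$$

Let $k\to\infty$ and then $t\to0$. ∎

## 5. Singularity

In this section $\Lambda=B_{1-\alpha,1+\alpha}$, selection is haploid and $\nu$ is diffuse. For a bounded Borel function $g$ and a finite measure $\mu$, put

$$
Y_g(q,\mu)=\sum_{r\in E}g(r)\big(1-e^{-q\mu\{r\}}\big).
$$

This is the expected sum of $g$ over the distinct alleles in a Poisson sample of intensity $q\mu$.

**Theorem 5.1.** *Let $0<\alpha\le1/3$ and $p=1-2\alpha$. If $\langle\nu,g\rangle=0$, then as $Q\to\infty$,*

$$
\frac1{\log Q}\int_1^QY_g(q,\mu)\,\frac{dq}{q^{1+p}}\longrightarrow-\frac{c^2}{\theta p}\,\langle\nu,gd\rangle\qquad\text{in }P_d\text{-probability}. \tag{5.1}
$$

*Consequently $P_d\perp P_{d'}$ unless $d-d'$ is $\nu$-a.e. constant.*

*Proof.* For the last assertion take $g=d-d'-\langle\nu,d-d'\rangle$. The limits under $P_d$ and $P_{d'}$ then differ, and we pass to a subsequence that converges almost surely under both.

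By Theorem 3.3, it suffices to prove (5.1) for $\mu=\eta/W$ in probability on each event

$$
\Omega_\varepsilon=\{\inf_se^{-s}|Z_s|\ge\varepsilon\},
$$

because these events exhaust $\{W>0\}$. The initial individual and the immigrants found families with distinct types $r_i$ and sizes $y_i(s)$.

*Step 1: a martingale.* Put $w(\lambda)=\lambda(1+\lambda^\alpha)^{-1/\alpha}$, so that $\lambda w'=w-w^{1+\alpha}$. Write $w_s=w(qe^{-s})$. Differentiation shows that

$$
\int_{-\infty}^se^{\sigma v}w_v\,dv=\sigma^{-1}(e^sw_s)^\sigma\le\sigma^{-1}q^\sigma. \tag{5.2}
$$

For any bounded $g$, not necessarily centered, define

$$
K_s^g=\sum_ig(r_i)\big(1-(1-w_s)^{y_i(s)}\big),\qquad H_s^g=\sum_ig(r_i)\,y_i(s)\,w_s(1-w_s)^{y_i(s)-1}.
$$

Note that $|H_s^g|\le\|g\|_\infty K_s^1$. By (3.1), the contribution of branching to the drift of $K^g$ cancels the time derivative. Hence

$$
K_s^g=K_0^g+\langle\nu,g\rangle\int_0^s\beta_{|Z_v|}w_v\,dv-\int_0^s\frac{\alpha}{b_{|Z_v|}}H_v^{gd}\,dv+X_s^g(q), \tag{5.3}
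$$

where $X^g(q)$ is a martingale and the integrands vanish after extinction. Since $E\beta_{|Z_v|}\le Ce^{\sigma v}$, (5.2) and (5.3) give

$$
EK_s^1\le C(e^sw_s)^\sigma. \tag{5.4}
$$

Let $q'\le q$, and let $w_s'=w(q'e^{-s})$. Branching within a family of size $y$ contributes to the predictable covariation of $X^g(q)$ and $X^g(q')$ at a nonnegative rate bounded by

$$
Cy(1-w_s)^y\sum_la_l\min(1,lw_s)\,l\,w_s'\le Cw_s'w_s^{-\sigma}\big(1-(1-w_s)^y\big).
$$

Deaths contribute at a nonnegative total rate at most $Cw_s'K_s^1$, and immigration at a nonnegative rate at most $Cw_s'\beta_{|Z_s|}$. By (5.4), the expected sum of these rates is at most $Ce^{\sigma s}w_s'$. So the martingales are bounded in $L^2$, and (5.2) gives

$$
0\le E\big[X_\infty^g(q)X_\infty^g(q')\big]\le C(q')^\sigma,\qquad q'\le q. \tag{5.5}
$$

*Step 2: the effect of deaths.* On $\Omega_\varepsilon$ we have $1/b_{|Z_s|}\le Ce^{-\alpha s}$. Put $s=\log q+\tau$ and note that $p=\sigma-\alpha$. By (5.4), the integrand of the death term in (5.3) has $L^1(\Omega_\varepsilon)$-norm at most

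$$
Cq^p\,e^{p\tau}w(e^{-\tau})^\sigma,\qquad\text{and}\qquad\int_{-\infty}^\infty e^{p\tau}w(e^{-\tau})^\sigma\,d\tau=\frac1p. \tag{5.6}
$$

Fix $\tau$, divide (5.3) by $q^\sigma$ and let $q\to\infty$. The death term and the martingale vanish in $L^1(\Omega_\varepsilon)$, by (5.6) and (5.5). Moreover $e^{-\sigma v}\beta_{|Z_v|}\to cW^\sigma$ in $L^1$, since this sequence converges almost surely and is bounded in $L^{1/\sigma}$. With (5.2) we obtain, for each $x\in(0,1)$ and as $s\to\infty$,

$$
e^{-\sigma s}\sum_ig(r_i)\big(1-(1-x)^{y_i(s)}\big)\longrightarrow\langle\nu,g\rangle\,cW^\sigma x^\sigma/\sigma\qquad\text{in }L^1(\Omega_\varepsilon).
$$

For $g\ge0$ the left side is concave in $x$. Its derivative lies between difference quotients, so it converges in $L^1(\Omega_\varepsilon)$ too. By linearity, for every bounded $g$ and $s=\log q+\tau$,

$$
e^{-\sigma s}H_s^g\longrightarrow\langle\nu,g\rangle\,cW^\sigma w(e^{-\tau})^\sigma .
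$$

Also $e^{\alpha s}\alpha/b_{|Z_s|}\to(c/\theta)W^{-\alpha}$, boundedly on $\Omega_\varepsilon$. Dominated convergence and (5.6) give

$$
q^{-p}\int_0^\infty\frac\alpha{b_{|Z_s|}}H_s^{gd}\,ds\longrightarrow\frac{c^2}{\theta p}\langle\nu,gd\rangle W^p\qquad\text{in }L^1(\Omega_\varepsilon). \tag{5.7}
$$

*Step 3: conclusion.* Each $e^{-s}y_i(s)$ converges, being a nonnegative supermartingale after the family is founded. The families founded after time $s_0$ have expected total size at most $Ce^{s-\alpha s_0}$ at time $s$. It follows that the positive family limits are the atoms of $\eta$, and that $K_s^g\to Y_g(q,\eta)$ in probability as $s\to\infty$.

Now let $\langle\nu,g\rangle=0$. Then (5.3) becomes

$$
Y_g(q,\eta)=K_0^g+X_\infty^g(q)-\int_0^\infty\frac\alpha{b_{|Z_s|}}H_s^{gd}\,ds. \tag{5.8}
$$

The assumption $\alpha\le1/3$ means that $\sigma\le2p$. So (5.5) gives

$$
E\Big(\int_1^QX_\infty^g(q)\,\frac{dq}{q^{1+p}}\Big)^2\le C\int_1^Qq^{\sigma-2p-1}\,dq\le C\log Q .
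$$

Together with (5.7), this shows that

$$
\frac1{\log Q}\int_1^QY_g(q,\eta)\,\frac{dq}{q^{1+p}}\longrightarrow-\frac{c^2}{\theta p}\langle\nu,gd\rangle W^p\qquad\text{in }L^1(\Omega_\varepsilon).
$$

Finally,

$$
\int_1^QY_g(q,\eta/W)\,\frac{dq}{q^{1+p}}=W^{-p}\int_{1/W}^{Q/W}Y_g(q,\eta)\,\frac{dq}{q^{1+p}}.
$$

By (5.5), (5.6) and (5.8), $E[|Y_g(q,\eta)|;\Omega_\varepsilon]\le Cq^p$ for $q\ge1$. We also have $|Y_g(q,\eta)|\le\|g\|_\infty qW$. Replacing the limits $1/W$ and $Q/W$ by $1$ and $Q$ therefore changes the integral by an amount that is bounded in probability on $\Omega_\varepsilon$. This proves (5.1). ∎

Letting $g$ range over a countable dense set of cent, continuous functions in (5.1) recovers $d-\langle\nu,d\rangle$ on the support of $\nu$ from a single realization of $\mu$; here "cent" means $\langle\nu,g\rangle=0$.

Two questions are left open. Theorem 4.1 proves that $dP_d/dP_0$ exists but gives no expression for it. Theorem 5.1 uses the branching representation and is proved only for the beta law, although we expect singularity for every $\Lambda$ of index $\alpha<1/3$.
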